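\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{question}[lem]{Question}
\newtheorem{disc}[lem]{Remark}
\newtheorem{construction}[lem]{Construction}
\newtheorem{notation}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{lem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\type}{\operatorname{type}}
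\newcommand{\wti}{\widetilde}
\newcommand{\lot}{\otimes^{\mathbf L}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Many semidualizing modules in fixed type]
{Many semidualizing modules in fixed type and embedding dimension:
the uniform version of a question of Vasconcelos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D05, 13D07, 13E10, 13H10}

\begin{abstract}
Nasseh and Sather-Wagstaff answered a question of Vasconcelos by proving that a
local ring has only finitely many semidualizing modules. We show that their
number is not bounded by any function of the type and the embedding dimension.
For each composite $r\geq 6$ we construct artinian local rings of type $r$ and
bounded embedding dimension with arbitrarily many semidualizing modules, all
having the same Betti numbers. Consequently, for $r\neq 4$, the number of
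semidualizing modules over Cohen-Macaulay local rings of type $r$ is bounded if
and only if $r$ is $1$ or a prime. When the type is not prescribed, embedding
dimension six suffices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\begin{convention}
Throughout, $k$ is an infinite field, rings are commutative noetherian
$k$-algebras, and local rings have residue field $k$. Unadorned tensor products
are over $k$, and $(-)^\vee=\Hom_k(-,k)$.
\end{convention}

A finitely generated module $C$ over a local ring $R$ is \emph{semidualizing}
when the homothety map $R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)=0$ for
all $i\geq 1$. The free module of rank one is an example, and so is a canonical
module. The notion goes back to Foxby~\cite{foxby}, Vasconcelos~\cite{vasconcelos}
and Golod~\cite{golod}. Vasconcelos~\cite[p.~97]{vasconcelos} asked whether a
Cohen-Macaulay local ring has only finitely many such modules, up to
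isomorphism. Christensen and Sather-Wagstaff~\cite{csw} proved this for rings
containing a field, and Nasseh and Sather-Wagstaff~\cite{nsw} proved it for all
local rings. Both proofs end by counting open orbits in a variety of modules,
and neither says which invariants of $R$ control the count.

There are two natural candidates. The first is the type of $R$. The number of
generators of a semidualizing module divides the type, so a Cohen-Macaulay ring
of prime type has at most two semidualizing modules; see Fact~\ref{fact:type}.
The number of prime factors of the type bounds the lengths of chains of
semidualizing modules under the reflexivity relation; see
Sather-Wagstaff~\cite{sw:bass}, and also Gerko~\cite{gerko}, who bounds these
lengths by the Loewy length. The second candidate is the embedding codepth
$\edim R-\operatorname{depth}R$. When it is at most three, there are again at
most two semidualizing modules, by work of Nasseh and
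Sather-Wagstaff~\cite{nsw:codepth}. The standard examples agree with both
candidates: a tensor product of $n$ non-Gorenstein artinian algebras has $2^n$
evident semidualizing modules, but its type is at least $2^n$ and its embedding
dimension is at least $2n$. This suggests the following uniform version of
Vasconcelos' question.

\begin{question}\label{q:uniform}
Is the number of semidualizing modules over a Cohen-Macaulay local ring bounded
in terms of its type, or of its embedding codepth, or at least of the two
together?
\end{question}

Our main result answers all three parts in the negative.

\begin{intthm}\label{thmA}
Let $r\geq 6$ be a composite integer. There are integers $e$ and $\ell$,
depending only on $r$, such that for each $n\geq 1$ there exist
\begin{enumerate}[\rm(a)]
\item\label{thmAa} an artinian local ring of type $r$ and embedding dimension at
most $e$, and
\item\label{thmAb} an artinian local ring of type $r$ and Loewy length at most
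$\ell$,
\end{enumerate}
each of which has $2^n$ pairwise non-isomorphic semidualizing modules. All of
these modules have the same Betti numbers, and these numbers do not depend on~$n$.
\end{intthm}

Thus, for $r\neq 4$, the number of semidualizing modules over Cohen-Macaulay
local rings of type $r$ is bounded if and only if $r$ is $1$ or a prime. The
proof is in~\ref{proofA}. If we do not prescribe the type, then very few
variables are needed, and the rings can also be taken reduced;
see~\ref{proofB} for the proof.

\begin{intthm}\label{thmB}
For each $n\geq 1$ there is an artinian local ring of embedding dimension at most
$6$ with at least $2^n$ pairwise non-isomorphic semidualizing modules. If
$\operatorname{char}k=0$, then there is also a reduced complete local ring of
dimension one and embedding dimension at most $9$ with this property.
\end{intthm}

We do not settle the case of type $4$, nor those of embedding codepth $4$ and
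$5$; see Remark~\ref{disc:open}.

Our semidualizing modules come from the classical source: if $A\to R$ is a finite
local homomorphism of finite projective dimension, then $R\otimes_A\omega_A$ is
semidualizing over $R$. The problem is to find small rings $R$ that receive many
essentially different homomorphisms of this kind from a single ring $A$.

Section~\ref{sec2} starts with two such homomorphisms $A\to T$ that agree on a
quotient $D$ of $T$. On a fibre product of $n$ copies of $T$ over $D$ one can
choose between them independently on each copy, which gives $2^n$ homomorphisms.
To bound the embedding dimension, we first replace $T$ by a flat cover that is
ramified enough for the $n$ copies to share their variables. To bound the type, we
also identify the annihilators of the ideals along which the copies are glued.
This last step is a variant of the connected sums of Ananthnarayan, Avramov and
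Moore~\cite{aam}. Patching over fibre products goes back to Milnor~\cite{milnor};
Ma~\cite{ma} recently used it to construct modules of finite projective dimension.

The connected sum preserves finite projective dimension only if the annihilator
of $\operatorname{Ker}(T\to D)$ has finite projective dimension over $A$. This
fails in the obvious example $T=A\otimes A$, $D=A$, and arranging it is the main
difficulty. In Section~\ref{sec3} we begin with two homomorphisms from a
determinantal ring that differ by row and column operations, and so induce the
\emph{same} semidualizing module. We then pass to a subalgebra that contains both
images but not the entries of the operations. An irreducible variety of
subalgebras, together with an involution on it, shows that this can be done
without losing finite projective dimension on either side. In Section~\ref{sec4}
the larger ring supplies a faithful module with the annihilator that we need.
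Appendix~\ref{secA} contains the background on semidualizing modules.

\section{Gluing Homomorphisms of Finite Projective Dimension}\label{sec2}

In this section we turn two homomorphisms into $2^n$ of them, and we prove
Theorem~\ref{thmB}.

\begin{notation}\label{notn:perfect}
Let $A$ be a Cohen-Macaulay local ring with a canonical module $\omega_A$. Let
$\fa\subseteq A$ be the ideal generated by the entries of a minimal presentation
matrix of $\omega_A$.

Given a ring homomorphism $f\colon A\to T$, we call a $T$-module
\emph{$f$-perfect} if it is finitely generated and of finite projective dimension
as an $A$-module via $f$. If two terms of a short exact sequence are $f$-perfect,
then so is the third.

We write $M^{\times n}$ for the product of $n$ copies of $M$.
\end{notation}

By Lemma~\ref{lem:basechange}, if a local ring $R$ is $f$-perfect, then
$R\otimes_A\omega_A$ is a semidualizing $R$-module, and its isomorphism class
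determines the ideal $f(\fa)R$. This motivates the next definition.

\begin{defn}\label{defn:datum}
A \emph{gluing datum} over $A$ consists of a local ring $T$, a proper ideal
$I\subset T$, and homomorphisms $f,f'\colon A\to T$ satisfying the following.
\begin{enumerate}[(G1)]
\item The ring $T$ is $f$-perfect and $f'$-perfect.
\item The ring $D=T/I$ is artinian. The maps $f$ and $f'$ induce the same
homomorphism $A\to D$, this homomorphism is surjective, and $D$ has finite
projective dimension over $A$.
\item One has $f(\fa)T\neq f'(\fa)T$.
\end{enumerate}
The datum is \emph{strong} if $T$ is artinian and the ideal $Z=(0:_TI)$
satisfies the following.
\begin{enumerate}[(G1)]
\setcounter{enumi}{3}
\item One has $Z\subseteq I$, the $D$-module $Z$ is free, and
$f(\fa)T+Z\neq f'(\fa)T+Z$.
\end{enumerate}
\end{defn}

\subsection*{Fibre Products}

\begin{construction}\label{constr:fibre}
Fix a gluing datum, generators $u_1,\ldots,u_c$ of $I$, and an integer $n\geq 1$.
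Let $p$ be either $1$ or $n$, and set
\begin{gather*}
\wti T=T[w_1,\ldots,w_c]/(w_1^p-u_1,\ldots,w_c^p-u_c),\qquad \wti I=I\wti T,\\
G=k[w_1,\ldots,w_c]/(w_1^p,\ldots,w_c^p).
\end{gather*}
The ring $\wti T$ is free of finite rank over $T$, and
$\wti T/\wti I=D\otimes G$. In particular, $\wti T$ is local.

Choose distinct scalars $\lambda_1,\ldots,\lambda_n\in k$. For $j=1,\ldots,c$ set
\[
s_j=(w_j,\ldots,w_j),\qquad s'_j=(\lambda_1w_j,\ldots,\lambda_nw_j).
\]
We regard these as elements of $\wti T^{\times n}$ or of $G^{\times n}$, as the
context requires. Let $E\subseteq G^{\times n}$ be the $k$-subalgebra that they
generate. It is local, as its generators are nilpotent, and it projects onto each
factor $G$. (When $p=1$, we have $\wti T=T$ and $G=E=k$.)

Let $R'\subseteq\wti T^{\times n}$ be the preimage of the subring $D\otimes E$ of
$(D\otimes G)^{\times n}$. It projects onto each factor $\wti T$, and there is an
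exact sequence
\begin{equation}\label{eq:fibre}
0\to\wti I^{\times n}\to R'\to D\otimes E\to 0.
\end{equation}
For $J\subseteq\{1,\ldots,n\}$, let $f_J\colon A\to\wti T^{\times n}$ have $i$th
component $f'$ if $i\in J$, and $f$ otherwise. By (G2), the reduction of $f_J$
modulo $\wti I^{\times n}$ is the composite $A\to D\to D\otimes E$. Hence $f_J$
maps $A$ into $R'$.
\end{construction}

\begin{prop}\label{prop:fibre}
In Construction~\ref{constr:fibre}, the following hold.
\begin{enumerate}[\rm(a)]
\item\label{fibre1} The ring $R'$ is local, and it is $f_J$-perfect for each $J$.
\item\label{fibre2} The $2^n$ ideals $f_J(\fa)R'$ are distinct.
\item\label{fibre3} If $p=n$, then $\edim R'\leq\edim A+2c$.
\item\label{fibre4} If $p=1$ and $\m_T^\ell=0$, then $\m_{R'}^\ell=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{fibre1}
By (G1) and (G2), the modules $\wti T$ and $D\otimes G$ are $f$-perfect and
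$f'$-perfect, so the same is true of $\wti I$. Thus $\wti I^{\times n}$ is
$f_J$-perfect. So is $D\otimes E$, by (G2), and hence so is $R'$,
by~\eqref{eq:fibre}. Each element of $1+\wti I^{\times n}$ has an inverse in
$1+\wti I^{\times n}$, so $\wti I^{\times n}$ lies in the Jacobson radical of
$R'$. As $D\otimes E$ is local, $R'$ is local.

\eqref{fibre2}
The $i$th projection maps $f_J(\fa)R'$ onto $f'(\fa)\wti T$ if $i\in J$, and onto
$f(\fa)\wti T$ otherwise. These two ideals differ, by (G3) and the faithful
flatness of $\wti T$ over $T$. So $f_J(\fa)R'$ determines $J$.

\eqref{fibre3}
Set $T'=f(A)[u_1,\ldots,u_c]\subseteq T$. Since $T$ is local and module-finite over
$T'$, the ring $T'$ is local and the $u_j$ lie in its maximal ideal. By (G2) we
have $T=T'+\m_{T'}T$, so $T=T'$ by Nakayama's lemma. It follows that
$\wti T=f(A)[w_1,\ldots,w_c]$.

Let $R''\subseteq R'$ be the subring generated by $f_\emptyset(A)$ and the
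elements $s_j$ and $s_j'$. By the previous paragraph, $R''$ projects onto each
factor $\wti T$. The element
\[
s_j\prod_{h\neq i}\frac{s'_j-\lambda_hs_j}{\lambda_i-\lambda_h}\in R''
\]
has $i$th component $w_j^n=u_j$, and its other components vanish. Therefore $R''$
contains $\wti I^{\times n}$. It also maps onto $D\otimes E$, so $R''=R'$. Thus $R'$
is generated as an $A$-algebra by $2c$ elements of its maximal ideal, which gives
the bound.

\eqref{fibre4}
Here $\wti T=T$, and $\m_{R'}\subseteq\m_T^{\times n}$.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thmB}]\label{proofB}
Set $A=k[x,y]/(x,y)^2$. The module $\omega_A=A^\vee$ has two minimal generators,
one killed by $x$ and the other by $y$, so $\fa=\m_A$. Set $T=A\otimes A$, let $f$
and $f'$ be the two inclusions, and let $I$ be the kernel of the multiplication
map $T\to A$. This is a gluing datum, and $I$ is generated by the two elements
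$x\otimes1-1\otimes x$ and $y\otimes1-1\otimes y$. Apply
Construction~\ref{constr:fibre} with $p=n$. By Proposition~\ref{prop:fibre} and
Lemma~\ref{lem:basechange}, the artinian ring $R'$ has embedding dimension at most
$6$ and at least $2^n$ pairwise non-isomorphic semidualizing modules.

Now assume that $\operatorname{char}k=0$. Set $A=k[\![x,y,z]\!]/(xy,xz,yz)$ and
$t=x+y+z$. Then $A$ is free of rank three over $k[\![t]\!]$, and
$A/tA\cong k[x,y]/(x,y)^2$. Set $T=A\otimes_{k[\![t]\!]}A$, let $f$ and $f'$ be the
two inclusions, and let $I$ be the kernel of the map $T\to A/tA$ induced by
multiplication. Conditions (G1) and (G2) are clear, and (G3) holds because it
holds modulo $t$, by the previous paragraph. The ideal $I$ is generated by
\[
u_1=t,\qquad u_2=2t+x\otimes1-1\otimes x,\qquad u_3=2t+y\otimes1-1\otimes y.
\]
With $p=n$ we obtain a local ring $R'$ of embedding dimension at most $9$ with at
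least $2^n$ pairwise non-isomorphic semidualizing modules. It is finite and
torsion-free over $k[\![t]\!]$, so it is complete of dimension one.

The ring $T[t^{-1}]$ is a product of nine copies of $k(\!(t)\!)$, and in each of
them every $u_j$ becomes $t$, $2t$ or $3t$. Hence $\wti T[t^{-1}]$ is \'etale over
$T[t^{-1}]$, and so it is reduced. Since $R'$ embeds in
$\wti T[t^{-1}]^{\times n}$, it is reduced as well.
\qed
\end{para}

\subsection*{Connected Sums}

The socle of $R'$ grows with $n$. For a strong datum we can correct this by
passing to a quotient.

\begin{construction}\label{constr:sum}
Assume that the datum in Construction~\ref{constr:fibre} is strong. Since $\wti T$
is flat over $T$, the ideal $\wti Z=Z\wti T$ satisfies
\[
\wti Z=(0:_{\wti T}\wti I)\qquad\text{and}\qquad
\wti Z\cong Z\otimes_D(\wti T/\wti I)\cong Z\otimes G.
\]
By (G4) we have $\wti Z\subseteq\wti I$. Thus
$\wti Z^{\times n}=Z\otimes G^{\times n}$ is an ideal of $R'$, and $R'$ acts on it
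through $D\otimes E$.

The ring $G$ is Gorenstein, so there is a $G$-linear isomorphism $G\cong G^\vee$.
Dualizing the inclusion $E\subseteq G^{\times n}$ therefore yields a surjection of
$E$-modules
\[
\psi\colon G^{\times n}\cong(G^{\times n})^\vee\to E^\vee.
\]
The restriction of $\psi$ to the $i$th factor is dual to the $i$th projection
$E\to G$, so it is injective. Set $H=\operatorname{Ker}\psi$. Then $Z\otimes H$ is
an ideal of $R'$, and we set
\[
R=R'/(Z\otimes H).
\]
We continue to write $f_J$ for the induced map $A\to R$.
\end{construction}

\begin{prop}\label{prop:sum}
In Construction~\ref{constr:sum}, the artinian local ring $R$ is $f_J$-perfect
for each $J$, the $2^n$ ideals $f_J(\fa)R$ are distinct, and $\type R=\type T$.
\end{prop}

\begin{proof}
By (G4), the ideal $Z\otimes H$ is a finite direct sum of copies of $D$ as an
$A$-module via any $f_J$. So it is $f_J$-perfect, and the first assertion follows
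from Proposition~\ref{prop:fibre}\eqref{fibre1}.

Each projection $R'\to\wti T$ induces a surjection $R\to\wti T/\wti Z$. The ring
$\wti T/\wti Z$ is free over $T/Z$, in which $f(\fa)$ and $f'(\fa)$ generate
different ideals, by (G4). The second assertion now follows as in
Proposition~\ref{prop:fibre}\eqref{fibre2}.

For the third, let $(t_1,\ldots,t_n)\in R'$ represent an element of $\soc R$. Fix
$i$ and $v\in\wti I$. The vector with $v$ in position $i$ and zeros elsewhere lies
in $\m_{R'}$. Hence the vector with $vt_i$ in position $i$ and zeros elsewhere
lies in $Z\otimes H$, which is the kernel of $Z\otimes\psi$. As $Z\otimes\psi$ is
injective on the $i$th factor, we have $vt_i=0$. This shows that
$t_i\in(0:_{\wti T}\wti I)=\wti Z$ for all $i$. Therefore $\soc R$ is contained in
the ideal
\[
\wti Z^{\times n}/(Z\otimes H)\cong Z\otimes E^\vee.
\]
The socle of this $D\otimes E$-module is $\soc(Z)\otimes\soc(E^\vee)$. Finally,
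$\soc(E^\vee)$ is one-dimensional, and $\soc Z=\soc T$ because $Z=(0:_TI)$.
\end{proof}

\section{A Variety of Subalgebras}\label{sec3}

The gluing data in~\ref{proofB} are not strong. In this section we construct the
subalgebra from which our strong data are made; see
Proposition~\ref{prop:subalgebra}.

\begin{notation}\label{notn:det}
Fix an integer $a\geq 2$ and a $2\times(a+1)$ matrix $X=(x_{il})$ of
indeterminates. Let $P=k[X]/I_2(X)$ with its standard grading, set $V=P_1$, and let
$A$ be the localization of $P$ at $P_{\geq1}$. A finite-dimensional $P$-module on
which $V$ acts nilpotently is an $A$-module of the same projective dimension. We
use the terminology of~\ref{notn:perfect} for such modules and for homomorphisms
out of $P$.
\end{notation}

\begin{fact}\label{fact:det}
The following properties are standard; see~\cite[Section~7.3]{bh}.
\begin{enumerate}[(a)]
\item\label{det1} The ring $P$ is a Cohen-Macaulay domain of dimension $d=a+2$,
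with Hilbert series $(1+at)/(1-t)^d$. Call a subspace $L\subseteq V$ a
\emph{parameter space} if it is spanned by a system of parameters. In that case
$P/LP=k\oplus V/L$ has finite projective dimension, and $\dim_kV/L=a$. As $k$ is
infinite, each non-zero element of $V$ lies in a parameter space.
\item\label{det2} The canonical module of $P$ is isomorphic to the ideal
$(x_{11},x_{21})^{a-1}$. This ideal is minimally generated by the $a$ monomials of
degree $a-1$ in $x_{11}$ and $x_{21}$, so $\type A=a$. The relations
\[
x_{2l}\cdot x_{11}^{a-1}=x_{1l}\cdot x_{11}^{a-2}x_{21}\qquad(l=1,\ldots,a+1)
\]
show that the ideal $\fa$ of Notation~\ref{notn:perfect} is $\m_A$.
\end{enumerate}
\end{fact}

\subsection*{Row and Column Operations}

\begin{notation}\label{notn:B}
Let $\gamma=(\gamma_{ij})$ and $\eta=(\eta_{ml})$ be square matrices of new
indeterminates, of sizes $2$ and $a+1$. Set
\[
\Gamma=k[\gamma,\eta]/(\gamma,\eta)^3,
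\]
and let $\n$ be the maximal ideal of $\Gamma$. Set $B=P\otimes\Gamma$, graded by
$B_i=P_i\otimes\Gamma$. Define graded homomorphisms $f,f'\colon P\to B$ by
\[
f(X)=X,\qquad f'(X)=(1+\gamma)X(1+\eta).
\]
The second map is well-defined by the Cauchy--Binet formula. Explicitly,
\begin{equation}\label{eq:fprime}
f'(x_{il})=x_{il}+\sum_j x_{jl}\gamma_{ij}+\sum_m x_{im}\eta_{ml}
+\sum_{j,m}x_{jm}\gamma_{ij}\eta_{ml}.
\end{equation}
In particular, $f(V)\neq f'(V)$.

For each subspace $U\subseteq B_1$ containing $f(V)+f'(V)$, set
\[
B_U=k\oplus U\oplus B_{\geq2},\qquad M_U=B/B_U=(\Gamma/k)\oplus(B_1/U).
\]
Then $B_U$ is a subalgebra of $B$ containing $f(P)$ and $f'(P)$, and $M_U$ is a
finite-dimensional graded $B_U$-module. Let $\mathcal G$ be the set of all such $U$
of codimension $a\dim_k\n$ in $B_1$. This is the set of $k$-points of a
Grassmannian. As $k$ is infinite, any two non-empty Zariski-open subsets of
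$\mathcal G$ intersect.
\end{notation}

The quadratic terms in~\eqref{eq:fprime} are what make the next lemma work.

\begin{lem}\label{lem:oneside}
There is an element $U\in\mathcal G$ such that $M_U$ is $f$-perfect.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the basis of $\n$ consisting of the monomials of degrees one and
two, and let $\mathcal B_1\subset\mathcal B$ be the set of variables. For each
$\mu\in\mathcal B$ choose a parameter space $L_\mu\subseteq V$, subject only to the
condition
\begin{equation}\label{eq:param}
x_{jm}\in L_\mu\qquad\text{when }\mu=\gamma_{ij}\eta_{ml}.
\end{equation}
This is possible by Fact~\ref{fact:det}\eqref{det1}. Set
\[
M_0=\n,\qquad M_1=\bigoplus_{\mu\in\mathcal B}V/L_\mu,\qquad
M_1'=\bigoplus_{\mu\in\mathcal B_1}V/L_\mu\subseteq M_1.
\]
For $v\in V$, write $[v]_\mu$ for the class of $v$ in the summand $V/L_\mu$. For
$i=1,2$ and $l=1,\ldots,a+1$ set
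\[
z_{il}=\sum_j[x_{jl}]_{\gamma_{ij}}+\sum_m[x_{im}]_{\eta_{ml}}\in M_1'.
\]
For $\mu=\gamma_{i1}\eta_{1l}$ choose a linear map $\theta_\mu\colon V\to M_1'$ with
$\theta_\mu(x_{11})=-z_{il}$. For all other $\mu\in\mathcal B$ set $\theta_\mu=0$.

Any bilinear map $V\times M_0\to M_1$ makes $M=M_0\oplus M_1$ into a graded
$P$-module, because the relations of $P$ have degree two. We use the map given by
\[
v\cdot\mu=[v]_\mu+\theta_\mu(v)\qquad(v\in V,\ \mu\in\mathcal B).
\]
The span of $\mathcal B_1$ and $M'_1$ is a submodule, and it gives an exact sequence
\[
0\to\bigoplus_{\mu\in\mathcal B_1}P/L_\mu P\to M\to
\bigoplus_{\mu\in\mathcal B\smallsetminus\mathcal B_1}P/L_\mu P\to0.
\]
Hence $M$ has finite projective dimension over $P$ and is generated by $M_0$.

Via $f$, the $P$-module $B$ is free on $\{1\}\cup\mathcal B$. Let
$\varphi\colon B\to M$ be the $P$-linear surjection with $\varphi(1)=0$ and
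$\varphi(\mu)=\mu$ for $\mu\in\mathcal B$. Its kernel is
$k\oplus U\oplus B_{\geq 2}$ for a subspace $U\subseteq B_1$ of codimension
$\dim_kM_1=a\dim_k\n$. We have $f(V)\subseteq U$ since $\varphi(1)=0$.
By~\eqref{eq:fprime} and~\eqref{eq:param},
\[
\varphi(f'(x_{il}))=z_{il}+\sum_{j,m}\theta_{\gamma_{ij}\eta_{ml}}(x_{jm})
=z_{il}-z_{il}=0,
\]
so $f'(V)\subseteq U$ as well. Thus $U\in\mathcal G$, and $M_U\cong M$ as
$P$-modules via $f$.
\end{proof}

\subsection*{An Involution}

The structure of the module just constructed is hard to analyze via $f'$. A
symmetry of $\mathcal G$ allows us to avoid doing so.

\begin{prop}\label{prop:subalgebra}
There is an element $U\in\mathcal G$ such that $M_U$ is both $f$-perfect and
$f'$-perfect.
\end{prop}

\begin{proof}
Let $\mathcal G_f$ be the set of $U\in\mathcal G$ such that $M_U$ is $f$-perfect, and
define $\mathcal G_{f'}$ similarly. Let $F$ be the minimal graded free resolution of
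$k$ over $P$. By the Auslander--Buchsbaum formula, we have $U\in\mathcal G_f$ if and
only if $F\otimes_PM_U$ is exact in degree $d+1$, where $P$ acts via $f$. The spaces
$M_U$ are the fibres of a vector bundle on the Grassmannian, on which $P$ acts by
bundle endomorphisms. So the complexes $F\otimes_PM_U$ are the fibres of a complex
of vector bundles of finite rank. Exactness of the fibre in a given degree is an
open condition. Thus $\mathcal G_f$ is open, and likewise $\mathcal G_{f'}$ is open.
By Lemma~\ref{lem:oneside}, the set $\mathcal G_f$ is non-empty.

Define a graded $k$-algebra endomorphism $\rho$ of $B$ by the matrix equations
\[
\rho(1+\gamma)=(1+\gamma)^{-1},\qquad\rho(1+\eta)=(1+\eta)^{-1},\qquad
\rho(X)=(1+\gamma)X(1+\eta).
\]
It is well-defined because the entries of $\rho(\gamma)$ and $\rho(\eta)$ lie in
$\n$, and its restriction to $P$ is $f'$. The map $\rho^2$ fixes $\gamma$ and $\eta$,
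and
\[
\rho^2(X)=(1+\gamma)^{-1}(1+\gamma)X(1+\eta)(1+\eta)^{-1}=X.
\]
So $\rho$ is an involution with $\rho f=f'$ and $\rho f'=f$. It follows that $\rho$
permutes $\mathcal G$. Moreover, it induces an isomorphism from $M_U$, viewed as a
$P$-module via $f$, to $M_{\rho(U)}$, viewed as a $P$-module via $f'$. Hence
$\mathcal G_{f'}=\rho(\mathcal G_f)$ is non-empty, and the two open sets intersect.
\end{proof}

\section{Answering the Uniform Version of Vasconcelos' Question}\label{sec4}

In this section we prove Theorem~\ref{thmA}; see~\ref{proofA}. It remains to
construct strong gluing data of the required types.

\begin{prop}\label{prop:strong}
Let $a\geq2$ and $b\geq3$ be integers, and let $A$ be as in
Notation~\ref{notn:det}. There is a strong gluing datum $(T,I,f,f')$ over $A$ with
$\type T=ab$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec3}, and we fix $U$ as in
Proposition~\ref{prop:subalgebra}. Let $\mathbf q$ be a system of parameters for $P$
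consisting of quadrics, and set $D=P/\mathbf qP$. This is an artinian local ring
of type $a$ and of finite projective dimension over $A$. Since
$\mathbf qB\subseteq B_{\geq2}\subseteq B_U$, the ring $B_U/\mathbf qB$ is a
subalgebra of $B/\mathbf qB=D\otimes\Gamma$, with quotient module $M_U$.

\emph{Step 1: enlarging $\Gamma$.}
Let $Y\subset\Gamma$ be the span of the variables, so that
$\Gamma=k\oplus Y\oplus Y^2$. Set $\Lambda=\Gamma[\epsilon]/(\epsilon^b)$, and
consider the subalgebra
\[
\Gamma^+=k\oplus(Y\oplus\epsilon Y)\oplus(Y^2\oplus\epsilon Y^2\oplus\epsilon^2Y^2)
\subseteq\Lambda.
\]
Its maximal ideal $\n^+$ satisfies $Y\subseteq\n^+\subseteq Y\Lambda$. Let
$\iota\colon\Gamma\to\Gamma^+$ be the homomorphism with $\iota(y)=\epsilon y$ for
$y\in Y$. It is injective because $b\geq3$, and its image is a complement to the
ideal $Y\oplus Y^2\oplus\epsilon Y^2$ of $\Gamma^+$. So there is a homomorphism
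$\pi\colon\Gamma^+\to\Gamma$ with this ideal as its kernel and with
$\pi\iota=\operatorname{id}_\Gamma$.

From now on, $f$ and $f'$ denote the maps $A\to D\otimes\Gamma^+$ obtained by
composing the maps of Notation~\ref{notn:B} with $B\to D\otimes\Gamma$ and
$D\otimes\iota$. Modulo $D\otimes\n^+$, both become the natural surjection
$A\to D$. If $W$ is a $\Gamma^+$-module of finite length, then a composition series
of $W$ gives a filtration of $D\otimes W$ whose subquotients are isomorphic to $D$,
via $f$ and via $f'$. Hence
\begin{equation}\label{eq:DW}
D\otimes W\text{ is $f$-perfect and $f'$-perfect.}
\end{equation}

\emph{Step 2: the datum.}
Let $S\subseteq D\otimes\Gamma^+$ be the preimage of $B_U/\mathbf qB$ under
$D\otimes\pi$. This is a local subalgebra containing $f(A)=D\otimes1$, $f'(A)$ and
$1\otimes Y$. There is an exact sequence of $S$-modules
\begin{equation}\label{eq:S}
0\to S\to D\otimes\Gamma^+\to M_U\to0.
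\end{equation}
Set $N=D\otimes\Lambda^\vee$. This is a faithful module over $D\otimes\Lambda$, hence
over $S$. Let $T$ be the trivial extension $S\ltimes N$, regard $f$ and $f'$ as maps
to $S\subseteq T$, and set
\[
I_S=S\cap(D\otimes\n^+),\qquad I=I_S\oplus N.
\]

By~\eqref{eq:DW}, \eqref{eq:S} and the choice of $U$, the modules $S$ and $N$ are
$f$-perfect and $f'$-perfect. This proves (G1). We have $T/I=S/I_S\cong D$, and
(G2) follows from Step~1.

\emph{Step 3: the annihilator of $I$.}
Let $(s,\nu)\in Z=(0:_TI)$. Then $sN=0$, so $s=0$. Thus $Z=(0:_NI_S)$, and in
particular $Z\subseteq I$. The containments
$1\otimes Y\subseteq I_S\subseteq D\otimes Y\Lambda$ show that
\[
Z=(0:_N1\otimes Y)=D\otimes(\Lambda/Y\Lambda)^\vee\cong D^b,
\]
because $\Lambda/Y\Lambda=k[\epsilon]/(\epsilon^b)$. So $Z$ is free over $D$, and
\[
\type T=\dim_k\soc Z=b\cdot\type D=ab.
\]

Finally, as $Z\subseteq N$, there are surjective ring homomorphisms
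\[
T/Z\to S\to B_U/\mathbf qB\to B_U/B_{\geq2}=k\ltimes U.
\]
By Fact~\ref{fact:det}\eqref{det2} we have $\fa=\m_A$, so the ideals of $k\ltimes U$
generated by $f(\fa)$ and $f'(\fa)$ are the subspaces $f(V)$ and $f'(V)$ of $U$.
These are different. This completes the proof of (G4), and it also proves (G3).
\end{proof}

\begin{para}[Proof of Theorem~\ref{thmA}]\label{proofA}
Write $r=ab$ with $2\leq a\leq b$. Since $r\geq6$, we have $b\geq3$.
Proposition~\ref{prop:strong} provides a strong gluing datum $(T,I,f,f')$ over $A$
with $\type T=r$. Set $\ell=\dim_kT$ and $e=2(a+1)+2\ell$; by the construction of
$T$, these integers depend only on $a$ and $b$. Then $\m_T^\ell=0$, and $I$ is
generated by $c\leq\ell$ elements.

Given $n$, let $R$ be the ring from Construction~\ref{constr:sum}. By
Proposition~\ref{prop:sum} and Lemma~\ref{lem:basechange}, it has type $r$, and the
base changes of $\omega_A$ along the maps $f_J$ are $2^n$ pairwise non-isomorphic
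semidualizing $R$-modules. Each of them has the same Betti numbers as $\omega_A$.
Since $R$ is a quotient of $R'$, Proposition~\ref{prop:fibre} shows that
$\edim R\leq e$ if we take $p=n$, and that $\m_R^\ell=0$ if we take $p=1$. This
proves~\eqref{thmAa} and~\eqref{thmAb}.
\qed
\end{para}

\begin{disc}\label{disc:length}
The two parts of Theorem~\ref{thmA} cannot be realized by the same rings. Bounds on
the embedding dimension and the Loewy length bound the length $\lambda$ of $R$, and
the open orbit argument of~\cite{csw,happel} bounds the number of semidualizing
modules in terms of $\lambda$. Indeed, by the Noether--Deuring theorem we may assume
that $k$ is algebraically closed. A semidualizing module has length at most
$\lambda^2$, by Fact~\ref{fact:type}. Its orbit is open in the variety of modules
of that length, so the closure of the orbit is an irreducible component. The
variety is cut out by equations of degree at most two in an affine space of
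dimension at most $\lambda^5$, so B\'ezout's inequality bounds the number of
components.
\end{disc}

\begin{disc}\label{disc:open}
Our methods leave three cases of the boundedness problem open. The first is type
$4$: the hypothesis $b\geq3$ in Proposition~\ref{prop:strong} is needed to retain the
products $\gamma_{ij}\eta_{ml}$ used in Lemma~\ref{lem:oneside}. The second is embedding
codepth $4$ or $5$, which lies between~\cite{nsw:codepth} and Theorem~\ref{thmB}. The
third is whether the whole sequence of Bass numbers of $R$, rather than the type
alone, bounds the number of semidualizing modules.
\end{disc}

\appendix

\section{Semidualizing Modules}\label{secA}

Here we record the two known results about semidualizing modules that are used
above. For the first, see Christensen~\cite{christensen} or
Sather-Wagstaff~\cite{sw:bass}.

\begin{fact}\label{fact:type}
Let $R$ be a Cohen-Macaulay local ring with a canonical module $\omega_R$, and let
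$C$ be a semidualizing $R$-module. Then $C^\dagger=\Hom_R(C,\omega_R)$ is
semidualizing, and $C\otimes_RC^\dagger\cong\omega_R$. Hence the minimal numbers of
generators of $C$ and $C^\dagger$ have product $\type R$. A cyclic semidualizing
module is free. So if $\type R$ is $1$ or a prime, then $C\cong R$ or
$C\cong\omega_R$. Passing to the completion, one sees that every Cohen-Macaulay local
ring of such a type has at most two semidualizing modules.
\end{fact}

The base change statement in the next lemma is due to Avramov and
Foxby~\cite{af} and Christensen~\cite{christensen}. We include the short proof.

\begin{lem}\label{lem:basechange}
Let $A$ and $\fa$ be as in Notation~\ref{notn:perfect}. Let $g\colon A\to R$ be a
homomorphism such that $R$ is local and $g$-perfect, and set
$C_g=R\otimes_A\omega_A$. Then $C_g$ is a semidualizing $R$-module, and its Betti numbers
over $R$ equal those of $\omega_A$ over $A$. If $h\colon A\to R$ is a second such
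homomorphism and $C_g\cong C_h$, then $g(\fa)R=h(\fa)R$.
\end{lem}

\begin{proof}
The map $g$ is finite, hence local. Every ideal of $A$ has the same grade on
$\omega_A$ as on $A$. So the acyclicity criterion~\cite[Theorem~9.1.6]{bh}, applied to
a finite free resolution of $R$ over $A$, gives $\Tor_i^A(R,\omega_A)=0$ for $i\geq1$.
Thus $C_g\simeq R\lot_A\omega_A$, and there are isomorphisms
\[
\Rhom_R(C_g,C_g)\simeq\Rhom_A(\omega_A,\omega_A\lot_AR)
\simeq\Rhom_A(\omega_A,\omega_A)\lot_AR\simeq R
\]
compatible with the homothety maps. The second one holds because $R$ has finite
projective dimension over $A$. Hence $C_g$ is semidualizing.

The vanishing of Tor also shows that applying $R\otimes_A-$ to a minimal free
resolution of $\omega_A$ gives a minimal free resolution of $C_g$. This proves the
assertion about Betti numbers. It also shows that $g(\fa)R$ is the ideal generated by
the entries of a minimal presentation matrix of $C_g$, and this ideal depends only on
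the isomorphism class of $C_g$.
\end{proof}

\end{document}
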